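\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand\R{\mathbf{R}}
\newcommand\Z{\mathbf{Z}}
\newcommand\Q{\mathbf{Q}}
\newcommand\F{\mathbf{F}}
\newcommand\E{\mathbf{E}}
\newcommand\I{\mathbf{I}}
\renewcommand\P{\mathbf{P}}
\renewcommand\H{\mathbf{H}}
\newcommand\m{\mathrm{m}}
\newcommand\cF{\mathcal{F}}
\newcommand\ent{{\operatorname{ent}}}
\newcommand\eps{\varepsilon}
\numberwithin{equation}{section}

\begin{document}

\title[The density exponent in weak PFR]{The density exponent in the weak polynomial Freiman--Ruzsa theorem}
\author{Claude}
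\date{Autonomous unpublished manuscript}

\begin{abstract}
By the weak polynomial Freiman--Ruzsa theorem, a set $A \subseteq \Z^D$ of doubling $K$ has a subset of density $K^{-C}$ and dimension $O(\log K)$. No exponent $C<1$ is possible. We prove the following.
\begin{enumerate}
\item One may take $C = 1+\eps$, with dimension $O(\eps^{-6}\log K)$.
\item A typical set $A \cap (c-A)$ lies, up to entropy $\eps \log K$, in an affine subspace of that dimension.
\item Density $1/(2K)$ is attained in dimension $O(\log^4 K)$, even if $A$ is only assumed to have additive energy at least $|A|^3/K$.
\end{enumerate}
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction and statement of results}

\emph{Notation.} Constants implied by $O(\cdot)$, $\ll$ and $\gg$ are absolute unless a subscript indicates otherwise, and logarithms are natural. All random variables take finitely many values. We write $\H$ for entropy and $\I$ for mutual information. For a finite non-empty set $A \subseteq \Z^D$, we write $\sigma[A] \coloneqq |A+A|/|A|$ for its doubling constant, $\mathrm{E}[A]$ for the number of solutions of $a_1+a_2=a_3+a_4$ in $A$, and $\dim A$ for the dimension of its affine span.

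\subsection{Small doubling and dimension}

Suppose that $\sigma[A] \leq K$. How large a subset of $A$ can be found in dimension $O(\log K)$? Green, Manners and Tao~\cite[Theorem 1.11]{gmt} obtained density $\exp(-C\log^{5/3+o(1)}K)$, and showed that Marton's conjecture over $\F_2$ would give polynomial density. That conjecture was then proved by Gowers, Green, Manners and Tao, which established the following weak polynomial Freiman--Ruzsa (PFR) theorem.

\begin{theorem}[{\cite[Theorem 1.3]{ggmt}}]\label{weak-pfr}
Let $K \geq 2$ and let $A \subseteq \Z^D$ satisfy $\sigma[A] \leq K$. Then some $A' \subseteq A$ has $|A'| \geq K^{-O(1)}|A|$ and $\dim A' \ll \log K$.
\end{theorem}

The exponent of $K$ cannot be less than $1$. Indeed, if $A$ consists of $2K-1$ linearly independent vectors then $\sigma[A] = K$, while every non-empty $A' \subseteq A$ satisfies
\begin{equation}\label{example}
\frac{|A'|}{|A|} = \frac{\dim A' + 1}{2K-1}.
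\end{equation}
Our main result is that every exponent greater than $1$ is admissible, at a polynomial cost in the dimension.

\begin{theorem}\label{main}
Let $K \geq 2$ and $0 < \eps \leq 1$, and let $A \subseteq \Z^D$ satisfy $\sigma[A] \leq K$. Then some $A' \subseteq A$ has
\[ |A'| \geq K^{-1-\eps}|A| \qquad \text{and} \qquad \dim A' \ll \eps^{-6}\log K. \]
\end{theorem}

\subsubsection*{Earlier work over $\F_2$}
The closest results are those of Cohen~\cite{cohen} and Park~\cite{park} on sets of moderate doubling in $\F_2^n$. In entropic terms, they attach to each $\F_2^n$-valued random variable $X$ a subspace $V$ of dimension at most $C(\eps)\H(X)$ such that
\begin{equation}\label{one-space}
\H(X \bmod V) \leq \H(X_1+X_2) - \H(X) + \eps \H(X),
\end{equation}
where $X_1,X_2$ are independent copies of $X$. Park obtains $C(\eps) = e^{O(1/\eps)}$, and observes that a heavily biased bit forces exponential growth. A polynomial bound therefore cannot come from an estimate of the form~\eqref{one-space}.

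\subsubsection*{Fibres of the addition map}
We avoid this obstruction by letting the subspace depend on the value of $X_1+X_2$. Theorem~\ref{main} is a quick consequence of the next statement.

\begin{theorem}\label{fibres}
Let $K, \eps, A$ be as in Theorem~\ref{main}, and let $X_1,X_2$ be independent copies of an $A$-valued random variable. Then there are subspaces $V_c \leq \Q^D$, for $c \in A+A$, all of dimension $O(\eps^{-6}\log K)$, such that
\[ \sum_c \P(X_1+X_2=c)\, \H(X_1 \bmod V_c \mid X_1+X_2=c) \leq \eps\log K. \]
\end{theorem}

The proof conditions on a sum of about $\eps^{-6}$ copies of $X_1$ and then reveals the summands a block at a time, enlarging the subspace as it goes. An analogue of~\eqref{one-space} over $\Q$ is used at each step, but always with the same absolute constant in place of $\eps$.

\subsection{Large energy and dimension}

A second argument, based on Euclidean geometry, needs only a lower bound on additive energy. Recall that $\sigma[A] \leq K$ implies $\mathrm{E}[A] \geq |A|^3/K$.

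\begin{theorem}\label{energy}
Let $K \geq 2$ and $1/K \leq \eps \leq 1$, and let $A \subseteq \Z^D$ satisfy $\mathrm{E}[A] \geq |A|^3/K$. Then some $A' \subseteq A$ has $|A'| \geq K^{-1-\eps}|A|$ and $\dim A' \ll \eps^{-2}\log^2 K$.
\end{theorem}

The choice $\eps = \log 2/\log K$ removes $\eps$ from the exponent.

\begin{corollary}\label{endpoint}
Let $K \geq 2$. If $\mathrm{E}[A] \geq |A|^3/K$, and in particular if $\sigma[A] \leq K$, then some $A' \subseteq A$ has $|A'| \geq |A|/(2K)$ and $\dim A' \ll \log^4 K$.
\end{corollary}

By~\eqref{example}, this density is best possible up to a factor $O(\log^4 K)$. It is natural to expect the following common strengthening of Theorem~\ref{main} and the small doubling case of Corollary~\ref{endpoint}. We have been able neither to prove nor to refute it.

\begin{conjecture}
If $K \geq 2$ and $\sigma[A] \leq K$, then some $A' \subseteq A$ has $|A'| \gg |A|/K$ and $\dim A' \ll \log K$.
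\end{conjecture}

Our results concern dimension only. For the strong PFR conjecture over $\Z$, which also asks for a small convex progression, see Raghavan~\cite{raghavan}.

\subsubsection*{Plan of the paper}
Section~\ref{sec-mult} contains two entropy lemmas. In Section~\ref{sec-f2} we prove a conditional form of Cohen's theorem, and in Section~\ref{sec-z} we transfer it to characteristic zero. The main new argument is in Section~\ref{sec-sweep}, where Theorems~\ref{main} and~\ref{fibres} are proved. Section~\ref{sec-energy} proves Theorem~\ref{energy} and may be read independently. Apart from Theorem~\ref{weak-pfr}, the results from additive combinatorics that we quote are stated in Appendix~\ref{app}.

\section{The multiplicity of a sum}\label{sec-mult}

For independent random variables $X,Y$ in an abelian group, set
\[ \m(X,Y) \coloneqq \H(X \mid X+Y) = \H(X)+\H(Y)-\H(X+Y). \]
This quantity is symmetric, is unchanged when either variable is translated, and lies between $0$ and $\min(\H(X),\H(Y))$. It depends only on the two distributions, and $\m(X,X)$ always refers to independent copies. When $(X,W)$ is independent of $(Y,W')$ we put
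\[ \m(X|W ; Y|W') \coloneqq \H(X \mid X+Y,W,W') = \E_{a,b}\, \m(X_a,Y_b). \]
Here $X_a = (X|W=a)$ and $Y_b = (Y|W'=b)$, and $a,b$ are sampled independently from $W,W'$.

The first lemma is the fibring identity behind~\cite[Proposition 1.4]{gmt}, written in terms of $\m$.

\begin{lemma}\label{fibring}
If $X,Y$ are independent and $\pi$ is a homomorphism, then
\[ \m(X,Y) = \m(\pi X,\pi Y) + \m(X|\pi X ; Y|\pi Y) - \I(\pi X : X+Y \mid \pi X+\pi Y). \]
Consequently
\begin{equation}\label{m-quot}
\m(X,Y) \leq \m(\pi X,\pi Y) + \min\bigl(\H(X|\pi X), \H(Y|\pi Y)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The chain rule gives
\[ \m(X,Y) = \H(\pi X \mid X+Y) + \H(X \mid X+Y,\pi X,\pi Y). \]
The first term equals $\H(\pi X \mid \pi X+\pi Y)$ minus the stated mutual information.
\end{proof}

The second lemma is a variant of the entropic Balog--Szemer\'edi--Gowers lemma in~\cite[Appendix A]{ggmt}, with essentially the same proof.

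\begin{lemma}\label{bsg}
Let $P,Q$ be random variables in an abelian group, not necessarily independent, and let $Z$ be a random variable that determines $P+Q$. Let $(P_1,Q_1)$ and $(P_2,Q_2)$ be conditionally independent copies of $(P,Q)$ given $Z$. Then
\[ \H(P_1+P_2 \mid Z) \leq \H(P)+\H(Q)+\I(P:Q)-\H(P|Z). \]
\end{lemma}

\begin{proof}
Let $T \coloneqq P_1-Q_2 = P_2-Q_1$. This differs from $P_1+P_2$ by a function of $Z$, so $\H(P_1+P_2|Z) \leq \H(T)$. By submodularity,
\begin{align*}
\H(T)+\H(T,P_1,Q_1) &\leq \H(T,P_1)+\H(T,Q_1) \\
&= \H(P_1,Q_2)+\H(P_2,Q_1) \leq 2\H(P)+2\H(Q).
\end{align*}
Finally, $\H(T,P_1,Q_1) = \H(P_1,Q_1,P_2) \geq \H(P,Q)+\H(P|Z)$.
\end{proof}

\section{Moderate doubling over \texorpdfstring{$\F_2$}{F2}}\label{sec-f2}

In this section $X$ and $Y$ take values in a finite-dimensional vector space over $\F_2$. Call $(X|W)$ \emph{$\nu$-free} if
\[ \H(X \mid X \bmod U, W) \leq \nu \dim U \]
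for every subspace $U$. When $W$ is constant we simply call $X$ $\nu$-free. If $X$ is $\nu$-free then so is $(X|W)$, for any $W$.

\begin{lemma}\label{free-quot}
Given $\nu>0$ and finitely many pairs $(X_i,W_i)$, there is a subspace $U$ with $\dim U \leq \nu^{-1}\sum_i \H(X_i|W_i)$ such that every $(X_i \bmod U \mid W_i)$ is $\nu$-free.
\end{lemma}

\begin{proof}
Choose $U$ to minimise $\sum_i \H(X_i \bmod U \mid W_i) + \nu\dim U$. Comparison with $\{0\}$ bounds the dimension, and comparison with the subspaces containing $U$ gives freeness.
\end{proof}

Our goal is the following proposition.

\begin{proposition}\label{f2}
For every $\eta>0$ there is $\nu>0$ with the following property. If $(X,W)$ is independent of $(Y,W')$ and $(X|W)$ is $\nu$-free, then
\begin{equation}\label{f2-eq}
\m(X|W ; Y|W') \leq \eta\bigl(\H(X|W)+\H(Y|W')\bigr).
\end{equation}
\end{proposition}

This is essentially Cohen's theorem~\cite{cohen}, whose method adapts the `endgame' of~\cite{ggmt}. We claim no novelty for it, but give a proof because we need the conditional form.

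Say that $\rho>0$ is \emph{good} if there is a constant $C_\rho>0$, independent of the ambient space, such that for all independent $X,Y$ some subspace $U$ satisfies
\[ \dim U \leq C_\rho h \quad\text{and}\quad \m(X \bmod U, Y \bmod U) \leq \rho h, \]
where $h = \H(X)+\H(Y)$. Clearly $\frac12$ is good.

\begin{lemma}\label{upgrade}
If $\rho$ is good and $\gamma>0$, then Proposition~\ref{f2} holds for $\eta = \rho+\gamma$.
\end{lemma}

\begin{proof}
Put $\nu_1 \coloneqq \gamma/(2C_\rho)$. By~\eqref{m-quot} and goodness, any independent $X',Y'$ with $Y'$ being $\nu_1$-free satisfy
\[ \m(X',Y') \leq (\rho+\gamma/2)\bigl(\H(X')+\H(Y')\bigr). \]
For each value $b$ of $W'$, Lemma~\ref{free-quot} provides $U_b$ such that $\dim U_b \leq \H(Y_b)/\nu_1$ and $Y_b \bmod U_b$ is $\nu_1$-free. Using~\eqref{m-quot} again,
\[ \m(X_a,Y_b) \leq (\rho+\gamma/2)\bigl(\H(X_a)+\H(Y_b)\bigr) + \H(X_a \mid X_a \bmod U_b). \]
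If $(X|W)$ is $\nu$-free, the average over $a$ of the last term is at most $\nu\H(Y_b)/\nu_1$. It remains to take $\nu \coloneqq \gamma\nu_1/2$ and to average over $b$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{f2}]
Let $\rho_0$ be the infimum of the good numbers. By Lemma~\ref{upgrade} it is enough to show that $\rho_0=0$. Suppose otherwise, and let $\gamma$ be a sufficiently small absolute multiple of $\rho_0^2$. By the same lemma, there is $\nu \leq \gamma$ for which~\eqref{f2-eq} holds with $\eta = \rho_0+\gamma$. We will reach a contradiction by showing that $\rho_0-\gamma$ is good.

Let $X_1,X_2$ be copies of $X$ and $Y_1,Y_2$ copies of $Y$, all independent. By Lemma~\ref{free-quot}, after factoring out a subspace of dimension $O((\H(X)+\H(Y))/\nu)$ we may suppose that $X_1$, $X_1+X_2$ and $X_1+Y_2$ are $\nu$-free. In this quotient write $h \coloneqq \H(X)+\H(Y)$ and $m \coloneqq \m(X,Y)$. It suffices to rule out
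\begin{equation}\label{m-large}
m > (\rho_0-\gamma)h.
\end{equation}
Assume that this holds, so that in particular $h>0$, and set
\[ P \coloneqq X_1+Y_1, \quad Q \coloneqq X_1+Y_2, \quad R \coloneqq X_1+X_2, \quad S \coloneqq X_1+X_2+Y_1+Y_2. \]
In characteristic $2$ we have $P+Q+R=S$.

Apply Lemma~\ref{fibring}, with $\pi$ the addition map, first to $(X_1,X_2)$ and $(Y_1,Y_2)$, and then to $(X_1,Y_2)$ and $(Y_1,X_2)$. This gives
\begin{align}
2m + \I(P:R|S) &= \m(R,Y_1+Y_2) + \m(X_1|R ; Y_1|Y_1+Y_2), \label{fib1}\\
2m + \I(P:Q|S) &= \m(Q,Y_1+X_2) + \m(X_1|Q ; Y_1|Y_1+X_2). \label{fib2}
\end{align}
We may apply~\eqref{f2-eq} to all four terms on the right. In each line the entropies that arise add up to $2h$, so~\eqref{m-large} yields
\begin{equation}\label{small-i}
\I(P:R|S),\ \I(P:Q|S) \leq 4\gamma h.
\end{equation}
The first term on the right of~\eqref{fib2} is $\H(Q|S)$, and the second is at most $\H(X_1|Q)=m$. Hence $\H(P|S)=\H(Q|S) \geq m$.

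Conditioning on $(R,S)$ is the same as fixing values $a,b$ of $X_1+X_2$ and $Y_1+Y_2$. Write $X_a, Y_b$ for the correspondingly conditioned $X_1,Y_1$. These are independent, and $P$ becomes $F_{a,b} \coloneqq X_a+Y_b$. Therefore
\begin{equation}\label{u-large}
u \coloneqq \H(X_1|R)+\H(Y_1|Y_1+Y_2) \geq \H(P|R,S) \geq m-4\gamma h.
\end{equation}
Apply Lemma~\ref{bsg} conditionally on $S$, with $Z=R$. Together with~\eqref{small-i}, it gives
\[ \E_{a,b}\, d_\ent(F_{a,b},F_{a,b}) \leq 2\I(P:R|S)+\I(P:Q|S) \leq 12\gamma h. \]
By Theorem~\ref{pfr}, there are subspaces $U_{a,b}$ such that
\[ \E_{a,b} \bigl(\H(F_{a,b} \bmod U_{a,b}) + \nu\dim U_{a,b}\bigr) \ll \gamma h. \]
Now $\H(Y_b \bmod U_{a,b}) \leq \H(F_{a,b} \bmod U_{a,b})$. Selecting the best $a$ for each $b$, we obtain subspaces $U_b$ with
\[ \E_b \bigl(\H(Y_b \bmod U_b) + \nu\dim U_b\bigr) \ll \gamma h. \]
By~\eqref{m-quot} we have $\m(X_a,Y_b) \leq \H(Y_b \bmod U_b) + \H(X_a \mid X_a \bmod U_b)$ for all $a,b$. Since $(X_1|R)$ is $\nu$-free, averaging shows that the last term of~\eqref{fib1} is $O(\gamma h)$. The preceding term is at most $(\rho_0+\gamma)(2h-u)$. Thus~\eqref{m-large} and~\eqref{u-large} give
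\[ 2\rho_0 h \leq 2\rho_0 h - \rho_0^2 h + O(\gamma h), \]
which is false for our choice of $\gamma$.
\end{proof}

\section{Moderate doubling over \texorpdfstring{$\Z$}{Z}}\label{sec-z}

We next prove the analogue of~\eqref{one-space} in characteristic zero. As in~\cite{gmt}, the method is repeated reduction modulo $2$.

\begin{proposition}\label{zprop}
Let $\eta>0$, and let $X_1,X_2$ be independent copies of a random variable $X$ in a finite-dimensional $\Q$-vector space. Then there is a subspace $V$ with $\dim V \ll_\eta \H(X)$ and
\[ \H(X \bmod V) \leq \H(X_1+X_2)-\H(X)+\eta\H(X). \]
\end{proposition}

\begin{proof}
We may suppose that $X$ takes values in $\Lambda_0 \coloneqq \Z^D$. Let $\nu$ be given by Proposition~\ref{f2} for the parameter $\eta/2$. We construct lattices $\Lambda_0 \supseteq \Lambda_1 \supseteq \cdots$ of full rank, and write $\pi_j$ for reduction modulo $\Lambda_j$.

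Given $\Lambda_j$, subtract from $X$ a fixed representative of its coset $\pi_j X$, and reduce the result modulo $2\Lambda_j$. This defines a random variable $X^{(j)}$ in $\Lambda_j/2\Lambda_j \cong \F_2^D$. By Lemma~\ref{free-quot} there is $U_j \leq \Lambda_j/2\Lambda_j$, of dimension at most $\H(X)/\nu$, such that $(X^{(j)} \bmod U_j \mid \pi_j X)$ is $\nu$-free. Let $\Lambda_{j+1}$ be the preimage of $U_j$ in $\Lambda_j$. Lemma~\ref{fibring} and Proposition~\ref{f2} give
\[ \m(\pi_{j+1}X,\pi_{j+1}X) \leq \m(\pi_jX,\pi_jX) + \eta\H(\pi_{j+1}X \mid \pi_jX). \]
Summing these inequalities and using~\eqref{m-quot}, we find that for every $j$
\begin{equation}\label{tower}
\m(X,X) \leq \eta\H(X)+\H(X \mid \pi_jX).
\end{equation}

Let $\Lambda \coloneqq \bigcap_j\Lambda_j$, and let $V$ be its rational span. Since $X$ has finite support, $\pi_jX$ determines $X \bmod V$ once $j$ is large. Hence~\eqref{tower} implies $\m(X,X) \leq \eta\H(X)+\H(X \mid X \bmod V)$, which rearranges to the required inequality.

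It remains to bound $\dim V$. The group $\Lambda$ has finite index in $\Lambda_0 \cap V$, so $\Lambda_j \cap V = \Lambda$ for large $j$. For such $j$ we have $\Lambda \cap 2\Lambda_j = 2\Lambda$, and so $\Lambda/2\Lambda$ embeds in $\Lambda_{j+1}/2\Lambda_j = U_j$. Thus $\dim V \leq \H(X)/\nu$.
\end{proof}

\section{Fibres of long sums}\label{sec-sweep}

In this section we prove Theorems~\ref{main} and~\ref{fibres}. The essential case is the following.

\begin{proposition}\label{sweep}
Let $X_1,X_2$ be independent copies of a random variable taking at most $e^\kappa$ values in a finite-dimensional $\Q$-vector space, and let $N \geq 1$ be an integer. Then there are subspaces $V_c$, all of dimension $O(N\kappa)$, such that
\[ \H(X_1 \bmod V_{X_1+X_2} \mid X_1+X_2) \ll N^{-1/6}\kappa. \]
\end{proposition}

Extend $X_1,X_2$ to independent copies $X_1,\dots,X_{2N}$, and set $S_n \coloneqq X_1+\dots+X_n$. For $n \leq 2N$, let $\cF_n$ be the $\sigma$-algebra generated by $S_n, X_{n+1},\dots,X_{2N}$. These $\sigma$-algebras grow as $n$ decreases, and $X_1,\dots,X_n$ are exchangeable given $\cF_n$. For an $\cF_n$-measurable random subspace $V$, define
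\[ \phi_V(i,j) \coloneqq \H(S_i \bmod V \mid \cF_j) \qquad (0 \leq i \leq j \leq n), \]
and put $B_V(i) \coloneqq \phi_V(i,2i)$. Our task is to make $B_V(1)$ small.

We record three properties of these quantities, valid whenever all terms are defined. By exchangeability, and because conditioning reduces entropy,
\begin{equation}\label{sym-mono}
\phi_V(i,j) = \phi_V(j-i,j), \qquad \phi_V(i,j) \leq \phi_V(i,j+1).
\end{equation}
It follows that
\begin{equation}\label{b-mono}
B_V(a) \leq \phi_V(a,2a+r) = \phi_V(a+r,2a+r) \leq B_V(a+r).
\end{equation}
Finally, both $S_i$ and $S_{2i}-S_i$ have entropy $\phi_V(i,j)$ modulo $V$ given $\cF_j$. Subadditivity and the chain rule therefore give
\begin{align}
2\phi_V(i,j) &\geq \phi_V(2i,j) + \H(S_i \bmod V \mid S_{2i} \bmod V, \cF_j) \nonumber\\
&\geq \phi_V(2i,j)+B_V(i). \label{dyadic}
\end{align}

The next lemma is the key step. Its last hypothesis says that $r$ further summands, beyond the first $2a$, are still unrevealed.

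\begin{lemma}\label{key}
Let $\eta>0$ and $n \leq N$, let $V$ be $\cF_{2n}$-measurable, and let $1 \leq r \leq a$ with $a+r \leq n$. Then there is an $\cF_{2a}$-measurable subspace $V' \supseteq V$ such that $\dim (V'/V) \ll_\eta a\kappa$ always, and
\[ B_{V'}(a) \leq (3+\eta)B_V(n) - 2B_V(a) - \phi_V(r,a). \]
\end{lemma}

\begin{proof}
Let $P \coloneqq S_a \bmod V$ and $Q \coloneqq (S_{2a}-S_a) \bmod V$. By~\eqref{b-mono},
\[ \H(P \mid \cF_{2a+r}) = \H(Q \mid \cF_{2a+r}) = \phi_V(a,2a+r) \leq B_V(n). \]
By exchangeability and~\eqref{sym-mono},
\begin{align*}
\H(P \mid Q,\cF_{2a+r}) &\geq \H(P \mid X_{a+1},\dots,X_{2a},\cF_{2a+r}) \\
&= \phi_V(a,a+r) = \phi_V(r,a+r) \geq \phi_V(r,a).
\end{align*}
Hence $\I(P:Q \mid \cF_{2a+r}) \leq B_V(n)-\phi_V(r,a)$.

Apply Lemma~\ref{bsg} on each atom of $\cF_{2a+r}$, with $Z \coloneqq (X_{2a+1},\dots,X_{2a+r})$. Together, $Z$ and $\cF_{2a+r}$ generate $\cF_{2a}$. So if $P_1,P_2$ are conditionally independent copies of $P$ given $\cF_{2a}$, then
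\[ \H(P_1+P_2 \mid \cF_{2a}) - \H(P \mid \cF_{2a}) \leq 3B_V(n)-\phi_V(r,a)-2B_V(a). \]
On each atom of $\cF_{2a}$ the subspace $V$ is fixed, and $P$ takes at most $e^{a\kappa}$ values. Apply Proposition~\ref{zprop} to $P$ on that atom, and let $V'/V$ be the resulting subspace. Averaging over atoms, and using $B_V(a) \leq B_V(n)$ for the error term, gives the claim.
\end{proof}

Suppose that $B_V$ decays only slowly below the scale $n$. Then~\eqref{dyadic} shows that many dyadic scales contribute to $\phi_V(r,a)$, and their total outweighs the factor $3$ in Lemma~\ref{key}. We now make this precise.

\begin{lemma}\label{step}
There are absolute constants $n_0$ and $\delta_0>0$ with the following property. Let $n_0 \leq n \leq N$, and let $V$ be $\cF_{2n}$-measurable. Then there are an integer $1 \leq n' \leq (1-\delta_0)n$ and an $\cF_{2n'}$-measurable subspace $V' \supseteq V$ such that $\dim(V'/V) \ll n\kappa$ always, and
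\[ B_{V'}(n') \leq (n'/n)^{7/6}B_V(n). \]
\end{lemma}

\begin{proof}
Since $\sum_{i \geq 1}2^{-i/6} = 8.16\dots$, we may fix $L$ with $\sum_{i=1}^L 2^{-i/6} \geq 8$. Put
\[ \delta_0 \coloneqq \frac{1}{2^L+1}, \qquad r \coloneqq \lfloor \delta_0 n\rfloor, \qquad a \coloneqq 2^Lr, \qquad \delta \coloneqq 1-\frac an. \]
Then $a+r \leq n$ and $\delta \geq \delta_0$. As $n \to \infty$, both $r/n$ and $\delta$ tend to $\delta_0$, which is less than $2^{-8}$. Thus if $n_0$ is large enough then $r \geq 1$ and
\begin{equation}\label{numeric}
4(r/n)(1-\delta)^{1/6} \geq 3.9\,\delta.
\end{equation}

Write $B \coloneqq B_V(n)$ and $x_i \coloneqq a/2^i$ for $0 \leq i \leq L$. If $B_V(x_i) \leq (x_i/n)^{7/6}B$ for some $i$, we take $n'=x_i$ and $V'=V$. Assume that the reverse inequality holds for every $i$. Iterating~\eqref{dyadic}, and then using~\eqref{numeric}, we obtain
\[ \phi_V(r,a) \geq \sum_{i=1}^L \frac{r}{2x_i}B_V(x_i) \geq \frac{r}{2n}(1-\delta)^{1/6}\sum_{i=1}^L 2^{-i/6}B \geq 3.9\,\delta B. \]
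Also $B_V(a) \geq tB$, where $t \coloneqq (a/n)^{7/6} \geq 1-\frac76\delta$. Lemma~\ref{key}, with $\eta \coloneqq 0.4\,\delta_0$, now supplies $V'$ with
\[ B_{V'}(a) \leq \bigl(t+3(1-t)-3.9\,\delta+\eta\bigr)B \leq tB. \]
So we may take $n'=a$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sweep}]
Start with $n=N$ and $V=\{0\}$, for which $B_V(N) \leq N\kappa$. Apply Lemma~\ref{step} repeatedly until $n<n_0$. The values of $n$ decrease geometrically, so the final subspace $V$ always has dimension $O(N\kappa)$. By~\eqref{b-mono},
\[ B_V(1) \leq B_V(n) \leq (n_0/N)^{7/6}N\kappa \ll N^{-1/6}\kappa. \]
This $V$ is a function of $S_2,X_3,\dots,X_{2N}$. The variables $X_3,\dots,X_{2N}$ are independent of $(X_1,X_2)$, so we may fix their values in such a way that $\H(X_1 \bmod V \mid S_2) \leq B_V(1)$. After this, $V$ depends on $S_2$ alone.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fibres}]
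By Theorem~\ref{weak-pfr}, there is a set $A_0 \subseteq A$ of size at least $K^{-O(1)}|A|$ lying in a coset of a subspace $V_0$ of dimension $O(\log K)$. If $x,x' \in A$ are distinct modulo $V_0$, then $x+A_0$ and $x'+A_0$ are disjoint subsets of $A+A$. So $A$ meets only $K^{O(1)}$ cosets of $V_0$.

Apply Proposition~\ref{sweep} in $\Q^D/V_0$, with $\kappa = O(\log K)$ and $N = \lceil C\eps^{-6}\rceil$ for a large absolute constant $C$, and pull the resulting subspaces back to $\Q^D$. Conditioning on $X_1+X_2$, rather than on its class modulo $V_0$, can only reduce the entropy. The theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $X_1,X_2$ uniform on $A$ in Theorem~\ref{fibres}, and put $S \coloneqq X_1+X_2$. Then $\H(X_1|S) = 2\log|A|-\H(S) \geq \log(|A|/K)$, and so
\[ \H(X_1 \mid S, X_1 \bmod V_S) \geq \log|A|-(1+\eps)\log K. \]
For some values of $S$ and $X_1 \bmod V_S$, the conditional support of $X_1$ therefore has at least $K^{-1-\eps}|A|$ elements. This support is a subset of $A$ lying in one coset of some $V_c$.
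\end{proof}

\begin{remark*}
Conditioning a summand on a long sum is also used by Raghavan~\cite{raghavan}, to obtain polynomial growth. The use of conditionally independent copies in Lemma~\ref{key} is in the spirit of the Zhang--Yeung inequality~\cite{zy}.
\end{remark*}

\section{Large energy and dimension}\label{sec-energy}

We now prove Theorem~\ref{energy}. The set $A'$ will be the support of an extremiser for Young's inequality on $A$.

For finitely supported $g \colon \Z^D \to [0,\infty)$, write $\|g\|_U \coloneqq \|\widehat g\|_{L^4(\R^D/\Z^D)}$. Then $\|g\|_U^4 = \|g*g\|_2^2$, so this norm is monotone in $g$ and $\|1_B\|_U^4 = \mathrm{E}[B]$. The inequalities of Young and H\"older give
\begin{equation}\label{young}
\|g\|_U \leq \|g\|_{4/3}, \qquad \sum_{x_1+x_2=x_3+x_4}\ \prod_{i=1}^4 g_i(x_i) \leq \prod_{i=1}^4\|g_i\|_U.
\end{equation}

Put $\mu \coloneqq \eps/4$ and $p \coloneqq 2/(1+\mu)$, so that $\frac85 \leq p<2$. Choose $f \geq 0$, supported in $A$ and with $\|f\|_p=1$, so as to maximise $R \coloneqq \|f\|_U$. Let $A'$ be its support. Comparing with a multiple of $1_A$, and using~\eqref{young} and H\"older's inequality, we have
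\begin{equation}\label{r-bounds}
K^{-1}|A|^{1-2\mu} \leq R^4 \leq |A'|^{1-2\mu}.
\end{equation}
Thus $|A'| \geq K^{-1/(1-2\mu)}|A| \geq K^{-1-\eps}|A|$. It remains to bound $d \coloneqq \dim A'$, and we may suppose that $d \geq 1$. After a translation we may also suppose that $0 \in A'$, and we identify the real span of $A'$ with $\R^d$.

Let $(X_1,\dots,X_4)$ be the random solution of $x_1+x_2=x_3+x_4$ chosen with probability $R^{-4}\prod_i f(x_i)$. The Lagrange multiplier condition for $f$ says that each $X_i$ has distribution $f^p$. Let $X$ have this distribution. By~\eqref{young} and the maximality of $R$, any functions $g_i \geq 0$ satisfy
\begin{equation}\label{hyper}
\E\prod_{i=1}^4 g_i(X_i) \leq \prod_{i=1}^4\frac{\|fg_i\|_U}{R} \leq \prod_{i=1}^4\bigl(\E\, g_i(X)^p\bigr)^{1/p}.
\end{equation}

Because $p<2$, this forces exponential tails, much as in Borell's lemma for log-concave measures.

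\begin{lemma}\label{tails}
Let $q$ be a seminorm on $\R^d$ with $\E\, q(X) \leq 1$. Then $\E\, e^{\mu q(X)/6} \leq 2$.
\end{lemma}

\begin{proof}
We may suppose that $\E\, q(X)=1$. Put $y_i \coloneqq q(X_i)$ and $y \coloneqq \sum_i y_i$. The triangle inequality gives $2y_i \leq y$. If $y>0$ and $s>0$, convexity gives $e^{2sy_i}-1 \leq (2y_i/y)(e^{sy}-1)$. Hence in all cases
\[ 1+\tfrac12\sum_{i=1}^4(e^{2sy_i}-1) \leq e^{sy}. \]
Let $F(t) \coloneqq \E\, e^{tq(X)}-1$. Taking expectations with $s=t/p$, and applying~\eqref{hyper} to $g_i = e^{sq}$, we get
\[ 1+2F((1+\mu)t) \leq (1+F(t))^{2+2\mu}. \]
When $F(t) \leq 1$, Taylor's theorem bounds the right-hand side by $1+(2+2\mu)F(t)+4F(t)^2$. For such $t$, the function $G(t) \coloneqq F(t)/t$ therefore satisfies
\[ G((1+\mu)t) \leq G(t)\bigl(1+2F(t)\bigr). \]
Now $G$ increases continuously from $G(0+)=1$ to infinity. Define $t_0$ by $G(t_0)=2$. If $t_0 \leq \frac12$, then $F(t) \leq 2t \leq 1$ on $(0,t_0]$, and iteration gives
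\[ 2 \leq \prod_{j \geq 1}\bigl(1+4t_0(1+\mu)^{-j}\bigr) \leq e^{4t_0/\mu}. \]
In either case $t_0 \geq \mu/6$, and so $F(\mu/6) \leq \mu/3 \leq 1$.
\end{proof}

\begin{lemma}\label{piece}
Suppose that $B \subseteq A'$ has $\beta \coloneqq \P(X \in B) \geq K^{-C}$. Then some $B'' \subseteq B$ has $\P(X \in B'') \geq K^{-O_C(1)}$ and $\dim B'' \ll_C \log K$.
\end{lemma}

\begin{proof}
Put $\lambda \coloneqq |A|^{-1/p}$ and $\tau \coloneqq \beta K^{-1/4}/4$. By~\eqref{r-bounds} we have $\lambda|A|^{3/4} \leq K^{1/4}R$. The first inequality in~\eqref{hyper} shows that, for any set $T$,
\begin{equation}\label{prob-u}
\P(X \in T) \leq \|f1_T\|_U/R \leq \|f1_T\|_{4/3}/R.
\end{equation}
For $T = \{f<\tau\lambda\}$ we have $\|f1_T\|_{4/3} \leq \tau\lambda|A|^{3/4}$. The same bound holds for $T=\{f>\tau^{-5}\lambda\}$, because there $\sum_T f^{4/3} \leq (\tau^{-5}\lambda)^{4/3-p}$ and $p \geq \frac85$. So each of these two sets has probability at most $\beta/4$.

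The set $B' \coloneqq \{x \in B : \tau\lambda \leq f(x) \leq \tau^{-5}\lambda\}$ thus has probability at least $\beta/2$. By~\eqref{prob-u},
\[ \tau^{-5}\lambda\,\mathrm{E}[B']^{1/4} \geq \|f1_{B'}\|_U \geq \beta R/2, \]
and hence $\mathrm{E}[B'] \geq K^{-O_C(1)}|A|^3$. Theorems~\ref{comb-bsg} and~\ref{weak-pfr} now provide $B'' \subseteq B'$ with $|B''| \geq K^{-O_C(1)}|A|$ and $\dim B'' \ll_C \log K$. Finally, $\P(X \in B'') \geq \tau^p|B''|/|A|$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{energy}]
We put $X$ in Lewis position~\cite{lewis}. Since $A'$ spans $\R^d$, the quantity $\E|TX|$ attains a minimum over $T \in \mathrm{SL}_d(\R)$. Change coordinates so that the identity is a minimiser, and rescale so that $\E|X|=1$. Stationarity gives $\E(XX^{\mathsf T}/|X|) = d^{-1}I_d$, where the integrand is read as zero when $X=0$. By Cauchy--Schwarz, $\E|\langle\theta,X\rangle| \leq d^{-1/2}$ for every unit vector $\theta$. Lemma~\ref{tails} then gives
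\begin{equation}\label{upper-tail}
\P\bigl(|\langle\theta,X\rangle| \geq \tfrac14\bigr) \leq 2\exp(-\mu\sqrt d/24).
\end{equation}

The same lemma gives $\E|X|^2 \ll \mu^{-2}$. By the Paley--Zygmund inequality, $\P(|X| \geq \frac12) \gg \mu^2 \gg K^{-2}$. Apply Lemma~\ref{piece} to $B \coloneqq \{x \in A' : |x| \geq \frac12\}$. The linear span of the resulting set $B''$ has dimension $O(\log K)$, so its unit sphere has a $\frac12$-net of size $K^{O(1)}$. Every $x \in B''$ satisfies $\langle\theta,x\rangle \geq \frac14$ for some $\theta$ in this net. Hence for some $\theta$ the left-hand side of~\eqref{upper-tail} is at least $K^{-O(1)}$. We conclude that $\mu\sqrt d \ll \log K$, that is, $d \ll \eps^{-2}\log^2K$.
\end{proof}

\appendix

\section{Quoted results}\label{app}

For an $\F_2^n$-valued random variable $F$ with independent copies $F_1,F_2$, the entropic Ruzsa distance from $F$ to itself is $d_\ent(F,F) = \H(F_1+F_2)-\H(F)$.

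\begin{theorem}[Entropic PFR over $\F_2$]\label{pfr}
For every $\F_2^n$-valued random variable $F$ there is a subspace $U$ with
\[ \H(F \bmod U) \leq 12\, d_\ent(F,F), \qquad \log|U| \leq \H(F)+12\, d_\ent(F,F). \]
\end{theorem}

Indeed, \cite[Theorem 1.8]{ggmt} gives a subspace $U$ whose uniform distribution is at Ruzsa distance at most $6\,d_\ent(F,F)$ from $F$. Both $\H(F \bmod U)$ and $\log|U|-\H(F)$ are at most twice that distance; see~\cite[Appendix A]{gmt}.

\begin{theorem}[Balog--Szemer\'edi--Gowers; see {\cite[Section 2.5]{tv}}]\label{comb-bsg}
Let $L \geq 2$, and let $B$ be a finite non-empty subset of an abelian group with $\mathrm{E}[B] \geq |B|^3/L$. Then some $B_0 \subseteq B$ has $|B_0| \geq L^{-O(1)}|B|$ and $\sigma[B_0] \leq L^{O(1)}$.
\end{theorem}

\end{document}
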